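\documentclass[acmsmall,screen,nonacm]{acmart}
\usepackage{mathpartir,stmaryrd,xspace}

\newcommand{\piBI}{\ensuremath{\pi\mathsf{BI}}\xspace}
\newcommand{\cut}[3]{(\nu #1).(#2\mid #3)}
\newcommand{\out}[4]{\overline{#1}[#2].(#3\mid #4)}
\newcommand{\cls}[1]{\overline{#1}\langle\rangle}
\newcommand{\sel}[2]{#1\triangleleft #2}
\newcommand{\bra}[3]{#1\triangleright\mathsf{case}(#2,#3)}
\newcommand{\fwd}[2]{[#1\leftarrow #2]}
\newcommand{\spw}[1]{\rho[#1]}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wand}{\mathbin{-\!\!*}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\operatorname{restr}}
\newcommand{\fn}{\operatorname{fn}}
\newcommand{\red}{\longrightarrow}
\newcommand{\rn}[1]{\textsc{#1}}

\begin{document}

\title[Weighing a Bunch of Sessions]{Weighing a Bunch of Sessions: A Short Proof of Normalization for Bunched Implications in Channel-Based Concurrency}
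\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The calculus \piBI of Frumin, D'Osualdo, van den Heuvel, and P\'erez reads proofs of the Logic of Bunched Implications as session-typed processes. Its \emph{spawn} prefix copies and discards running processes, which makes termination the hard part of its meta-theory. The original argument for weak normalization combines a reduction strategy with a well-founded order on sequences of prefix counts.

In this paper we give a short, self-contained proof of a stronger statement: every reduction sequence of a well-typed process is finite. We assign a natural number to each typed process. Structural congruence preserves this number, and every reduction lowers it, except for two scope extrusions, which never raise it and are handled by counting. The proof needs no strategy, no description of normal forms, and no reasoning about the shape of bunches. It also closes a gap, since the original measure can grow along the original strategy.
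\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In this paper we give a simple proof that well-typed processes of \piBI terminate. This calculus, due to Frumin, D'Osualdo, van den Heuvel, and P\'erez~\cite{FDHP}, carries \emph{propositions-as-sessions}~\cite{CP,Wadler} from Linear Logic to the Logic of Bunched Implications (BI)~\cite{OP}. Our target is their normalization theorem~\cite[Theorem~3.4]{FDHP}: every well-typed process, open or closed, reduces to an irreducible one. Their results on observational equivalence depend on it.

\paragraph{Spawn and termination.}
In \piBI, contraction and weakening are performed by a prefix called \emph{spawn}. A client that executes a spawn obtains any number of copies of the process serving it, and the spawn then travels outwards to copy whatever that process depends on. The copied process may be in the middle of a computation, and it may contain further spawns. A termination proof must therefore pay in advance for copies that do not yet exist.

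\paragraph{The existing argument.}
The argument in~\cite{FDHP} counts communication prefixes at each nesting depth of spawns. It orders the resulting sequences, proves the order well-founded, and follows a strategy that carries an outermost spawn to the root. It makes no use of types. As we show in Section~\ref{sec:examples}, the measure can increase along this strategy, and the strategy diverges on an untyped process. Some use of types is thus necessary.

\paragraph{Our key idea.}
We interpret a process as a monotone function from the sessions it uses to the session it provides, where each session carries a numerical \emph{weight}. This follows the method of Gandy~\cite{Gandy} and de Vrijer~\cite{deVrijer} for the $\lambda$-calculus. A cut is interpreted by substitution and a spawn by copying arguments, so all future copies are counted from the start. Each prefix then adds a \emph{toll}, which is one plus the total weight of certain channels. For a communication prefix these are all the channels that the process uses. For a spawn they are the channels in its domain.

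A communication removes a toll. A spawn that fires stops paying for the provider that it copies and starts paying for the channels used by that provider. These always weigh less than the provider itself, so the total decreases, however many copies are made.

\paragraph{Contributions.}
Our \textbf{main contribution} is a proof of \emph{strong} normalization for \piBI (Theorem~\ref{thm:sn}), which contains the theorem of~\cite{FDHP}. After erasing the bunch structure, it consists of one table and two inductions (Lemmas~\ref{lem:mono} and~\ref{lem:step}). It assumes no result from~\cite{FDHP} or elsewhere. As a \textbf{by-product}, the second induction shows that erased types are preserved, which is enough for a brief proof of deadlock-freedom (Theorem~\ref{thm:df}).

\paragraph{Outline.}
Section~\ref{sec:calculus} recalls \piBI and examines the earlier argument. Section~\ref{sec:meta} contains the complete normalization proof. Section~\ref{sec:related} discusses related work and Section~\ref{sec:conclusion} concludes. The appendix has two complements that the normalization proof does not use.

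\section{The \piBI Calculus}
\label{sec:calculus}

The definitions in this section are those of~\cite{FDHP}, in condensed notation.

\subsection{Process Syntax}

Processes are built from names $x,y,z,\dots$ and labels $\ell\in\{\inl,\inr\}$:
\begin{align*}
P,Q,R ::={}& \out{x}{y}{P}{Q} \;\mid\; x(y).P \;\mid\; \cls{x} \;\mid\; x().P \;\mid\; \sel{x}{\ell}.P \;\mid\; \bra{x}{P}{Q}\\
\mid{}\;& \fwd{x}{y} \;\mid\; \cut{x}{P}{Q} \;\mid\; \spw{\sigma}.P
\end{align*}
The first line lists output, input, close, wait, selection, and branching. The second lists forwarders, \emph{cuts}, and \emph{spawns}.

A \emph{spawn binding} $\sigma$ is a finite map from names to finite sets of names. These sets are disjoint from one another and from $\dom\sigma$, and their union is written $\res\sigma$. Two bindings are \emph{independent} if they have no name in common. The \emph{merge} $\sigma_1\ltimes\sigma_2$ has domain $\dom\sigma_1\cup(\dom\sigma_2\setminus\res\sigma_1)$. It sends $x\in\dom\sigma_1$ to
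\[
(\sigma_1(x)\setminus\dom\sigma_2)\;\cup\;\textstyle\bigcup\{\sigma_2(y)\mid y\in\sigma_1(x)\cap\dom\sigma_2\},
\]
and agrees with $\sigma_2$ on the rest of its domain.

Output and input bind $y$, a cut binds $x$, and $\fn(\spw{\sigma}.P)=(\fn(P)\setminus\res\sigma)\cup\dom\sigma$. We work up to $\alpha$-conversion and keep bound names fresh. Structural congruence $\equiv$ is the congruence generated by:
\[
\begin{array}{@{}ll@{\quad}l@{}}
\rn{assoc-l} & \cut{x}{P}{\cut{y}{Q}{R}}\equiv\cut{y}{Q}{\cut{x}{P}{R}} & x\notin\fn(Q),\ y\notin\fn(P)\\
\rn{assoc-r} & \cut{x}{P}{\cut{y}{Q}{R}}\equiv\cut{y}{\cut{x}{P}{Q}}{R} & x\notin\fn(R),\ y\notin\fn(P)\\
\rn{swap} & \spw{\sigma_1}.\spw{\sigma_2}.P\equiv\spw{\sigma_2}.\spw{\sigma_1}.P & \sigma_1,\sigma_2\text{ independent}
\end{array}
\]

\subsection{Reduction Semantics}

Reduction is generated by the following axioms. It is closed under $\equiv$ on both sides and under the contexts $\spw{\sigma}.[\cdot]$, $\cut{x}{P}{[\cdot]}$, and $\cut{x}{[\cdot]}{Q}$.
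\[
\begin{array}{@{}lr@{\;\red\;}l@{}}
\rn{comm-r} & \cut{x}{x(y).Q}{\out{x}{y}{P_1}{P_2}} & \cut{x}{\cut{y}{P_1}{Q}}{P_2}\\
\rn{comm-l} & \cut{x}{\out{x}{y}{P_1}{P_2}}{x(y).Q} & \cut{x}{P_2}{\cut{y}{P_1}{Q}}\\
\rn{unit-r} & \cut{x}{x().Q}{\cls{x}} & Q\\
\rn{unit-l} & \cut{x}{\cls{x}}{x().Q} & Q\\
\rn{case} & \cut{x}{\sel{x}{\ell}.P}{\bra{x}{Q_\inl}{Q_\inr}} & \cut{x}{P}{Q_\ell}\\
\rn{fwd-r} & \cut{x}{P}{\fwd{y}{x}} & P\{y/x\}\\
\rn{fwd-l} & \cut{x}{\fwd{x}{y}}{P} & P\{y/x\}\\
\rn{spawn} & \cut{x}{P}{\spw{\sigma}.Q} & \spw{\sigma'}.\cut{x_1}{P^{(1)}}{\cdots\cut{x_n}{P^{(n)}}{Q}\cdots}\\
\rn{spawn-r} & \cut{x}{P}{\spw{\sigma}.Q} & \spw{\sigma}.\cut{x}{P}{Q}\\
\rn{spawn-l} & \cut{x}{\spw{\sigma}.P}{Q} & \spw{\sigma}.\cut{x}{P}{Q}\\
\rn{merge} & \spw{\sigma_1}.\spw{\sigma_2}.P & \spw{\sigma_1\ltimes\sigma_2}.P
\end{array}
\]
The forwarder axioms require $x\neq y$ and $y\notin\fn(P)$. In \rn{spawn}, $\sigma(x)=\{x_1,\dots,x_n\}$ with $n\ge0$, the copy $P^{(i)}$ has each free name $u$ of $P$ replaced by a fresh $u_i$, and
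\[
\sigma'=(\sigma\setminus\{x\})\cup[\,u\mapsto\{u_1,\dots,u_n\}\mid u\in\fn(P)\setminus\{x\}\,].
\]
The axioms \rn{spawn-r} and \rn{spawn-l} require $x\notin\dom\sigma$. We call a reduction step derived from one of these two an \emph{extrusion}.

\subsection{Typing}
\label{sec:typing}

Types are built from $\one_m,\one_a$ using $*,\wand,\wedge,\to,\vee$. A \emph{bunch} $\Delta$ is built from assignments $x:A$ and units $\emptyset_m,\emptyset_a$ using a comma and a semicolon. Bunch equivalence $\equiv$ makes the comma a commutative monoid operation with unit $\emptyset_m$, and the semicolon one with unit $\emptyset_a$. We write $\Gamma(\cdot)$ for a bunch with a hole.

The judgment $\Delta\vdash P::z:C$ says that $P$ provides $C$ on $z$ using the sessions in $\Delta$. The names of $\Delta$ are distinct and differ from $z$. Figure~\ref{fig:typing} gives the rules.

\begin{figure}[t]
\small
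\begin{mathpar}
\inferrule*[lab=$\one$r]{ }{\varepsilon\vdash\cls{z}::z:\one}

\inferrule*[lab=$\one$l]{\Gamma(\varepsilon)\vdash P::z:C}{\Gamma(x:\one)\vdash x().P::z:C}

\inferrule*[lab=Fwd]{ }{x:A\vdash\fwd{z}{x}::z:A}

\inferrule*[lab=$\otimes$r]{\Delta_1\vdash P::y:A\\ \Delta_2\vdash Q::z:B}{\Delta_1\circ\Delta_2\vdash\out{z}{y}{P}{Q}::z:A\otimes B}

\inferrule*[lab=$\otimes$l]{\Gamma(x:B\circ y:A)\vdash P::z:C}{\Gamma(x:A\otimes B)\vdash x(y).P::z:C}

\inferrule*[lab=$\Rightarrow$r]{\Delta\circ y:A\vdash P::z:B}{\Delta\vdash z(y).P::z:A\Rightarrow B}

\inferrule*[lab=$\Rightarrow$l]{\Delta\vdash P::y:A\\ \Gamma(x:B)\vdash Q::z:C}{\Gamma(\Delta\circ x:A\Rightarrow B)\vdash\out{x}{y}{P}{Q}::z:C}

\inferrule*[lab=$\vee$r]{\Delta\vdash P::z:A_\ell}{\Delta\vdash\sel{z}{\ell}.P::z:A_\inl\vee A_\inr}

\inferrule*[lab=$\vee$l]{\Gamma(x:A_\inl)\vdash P_\inl::z:C\\ \Gamma(x:A_\inr)\vdash P_\inr::z:C}{\Gamma(x:A_\inl\vee A_\inr)\vdash\bra{x}{P_\inl}{P_\inr}::z:C}

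\inferrule*[lab=Cut]{\Delta\vdash P::x:A\\ \Gamma(x:A)\vdash Q::z:C}{\Gamma(\Delta)\vdash\cut{x}{P}{Q}::z:C}

\inferrule*[lab=Struct]{\Delta_2\vdash P::z:C\\ \sigma:\Delta_1\rightsquigarrow\Delta_2}{\Delta_1\vdash\spw{\sigma}.P::z:C}

\inferrule*[lab=Equiv]{\Delta_2\vdash P::z:C\\ \Delta_2\equiv\Delta_1}{\Delta_1\vdash P::z:C}

[x\mapsto\{x_1,\dots,x_n\}\mid x\in\Delta]:\Gamma(\Delta)\rightsquigarrow\Gamma(\Delta^{(1)};\dots;\Delta^{(n)})

[x\mapsto\emptyset\mid x\in\Delta_1]:\Gamma(\Delta_1;\Delta_2)\rightsquigarrow\Gamma(\Delta_2)

\inferrule{\sigma_1:\Delta_0\rightsquigarrow\Delta_1\\ \sigma_2:\Delta_1\rightsquigarrow\Delta_2}{\sigma_1\ltimes\sigma_2:\Delta_0\rightsquigarrow\Delta_2}
\end{mathpar}
\caption{Typing for \piBI. The symbols $\circ,\varepsilon,\one,\otimes,\Rightarrow$ stand either for the comma, $\emptyset_m,\one_m,*,\wand$, or for the semicolon, $\emptyset_a,\one_a,\wedge,\to$. The last three rules type bindings by contraction, weakening, and merge.}
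\label{fig:typing}
\end{figure}

\subsection{Examples and Comparisons}
\label{sec:examples}

For each $i$, the measure of~\cite[Appendix~A.4]{FDHP} counts the communication prefixes that lie under at least $i$ spawns, disregarding a spawn at the root. Two measures are compared at the largest $i$ where they differ. The last lemma of that appendix claims that bringing an outermost spawn to the root lowers the measure.

\begin{example}[The earlier measure can grow]
\label{ex:grow}
Let $P=u().\spw{\emptyset}.\spw{\emptyset}.\cls{x}$ and $Q=x_1().x_2().\cls{z}$. The process $S=\cut{x}{P}{\spw{x\mapsto x_1,x_2}.Q}$ satisfies $u:\one_a\vdash S::z:\one_a$. Its only reduct, up to $\equiv$, is the irreducible process
\[
S'=\spw{u\mapsto u_1,u_2}.\cut{x_1}{P^{(1)}}{\cut{x_2}{P^{(2)}}{Q}}.
\]
Both counts are zero for $i>2$. For $i=2$ the count rises from $1$ to $2$, because the guarded spawns of $P$ have been copied.
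\end{example}

\begin{example}[Types are needed]
Self-application can be written in the untyped calculus:
\[
D(x,z)=\spw{x\mapsto x_1,x_2}.\out{x_1}{y}{\fwd{y}{x_2}}{\fwd{z}{x_1}},
\qquad
\Omega=\cut{x}{x(y).D(y,x)}{D(x,z)}.
\]
Applying \rn{spawn}, \rn{comm-r} (after \rn{assoc-l}), \rn{fwd-l}, and \rn{fwd-r} takes $\Omega$ to $\spw{\emptyset}.\Omega$. The strategy of~\cite{FDHP} gives priority to communications and forwarders, and otherwise moves a spawn to the root. It can repeat these steps forever, merging the empty spawns as they arise. Hence no measure proves that strategy terminating without using types.
\end{example}

\section{Meta-theoretical Properties}
\label{sec:meta}

We first discard the part of the typing that is irrelevant to termination. We then prove normalization, and finally state its consequence for closed processes.

\subsection{Simple Typing}

Let $m$ be a finite map on names. We obtain $\sigma\cdot m$ by replacing each entry $x\mapsto e$ with $x\in\dom\sigma$ by the entries $x'\mapsto e$ for $x'\in\sigma(x)$. This is defined when $\dom\sigma\subseteq\dom m$ and no name receives two entries. Merge is composition for this action:
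\begin{equation}
\label{eq:merge}
(\sigma_1\ltimes\sigma_2)\cdot m=\sigma_2\cdot(\sigma_1\cdot m)
\qquad\text{whenever the right side is defined.}
\end{equation}
Indeed, both sides replace each $x\in\dom\sigma_1$ by the names in $\sigma_1(x)$ and then replace those according to $\sigma_2$. Both treat the remaining entries of $m$ according to $\sigma_2$ alone.

\emph{Simple types} are generated by $\one,\otimes,\Rightarrow,\vee$, now regarded as connectives in their own right. A \emph{context} is a finite map from names to simple types. We define $\Delta\Vdash P::z:C$ by the rules of Figure~\ref{fig:typing}, read as follows:
\begin{itemize}
\item $\varepsilon$ is the empty context, and both $\Delta_1\circ\Delta_2$ and $\Gamma(\Delta)$ are disjoint unions;
\item $\sigma:\Delta_1\rightsquigarrow\Delta_2$ means $\Delta_2=\sigma\cdot\Delta_1$, and \rn{Equiv} is omitted.
\end{itemize}

\emph{Every well-typed process is simply typed.} To see this, identify each multiplicative connective with its additive counterpart, and flatten each bunch to a context. Equivalent bunches flatten to the same context. If $\sigma:\Delta_1\rightsquigarrow\Delta_2$, then the flattened bunches satisfy $\Delta_2=\sigma\cdot\Delta_1$. This is immediate for contraction and weakening, and follows from~\eqref{eq:merge} for merge. So every rule other than \rn{Equiv} becomes its simple version, and \rn{Equiv} disappears.

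Two facts about $\Delta\Vdash P::z:C$ can be read off the rules. First, $\fn(P)=\dom\Delta\cup\{z\}$. Second, the last rule is determined by the outermost construct of $P$ and by whether that construct acts on $z$.

\subsection{Strong Normalization}

\begin{theorem}
\label{thm:sn}
If $\Delta\vdash P::z:C$, or more generally $\Delta\Vdash P::z:C$, then there is no infinite reduction sequence from $P$. In particular, $P\red^*Q$ for some irreducible $Q$.
\end{theorem}

\paragraph{Weights.}
Each simple type $A$ denotes the poset $\sem{A}=\mathbb{N}\times V_A$, where
\[
V_\one=\{\bullet\},\qquad
V_{A\otimes B}=\sem{A}\times\sem{B},\qquad
V_{A\vee B}=\sem{A}+\sem{B},\qquad
V_{A\Rightarrow B}=\{f:\sem{A}\to\sem{B}\text{ monotone}\}.
\]
Products and functions are ordered pointwise, and elements of different summands are incomparable. Every $\sem{A}$ is nonempty, since constant functions are monotone. For $a=(n,v)$ we call $|a|=n$ its \emph{weight}, and we put $k+a=(k+n,v)$.

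An \emph{environment} $\eta$ for $\Delta$ assigns an element of $\sem{A}$ to each $x:A$ in $\Delta$. Environments are ordered pointwise. We write
\[
|\eta|=\sum_{x\in\dom\Delta}|\eta(x)|,
\qquad
|\eta|_\sigma=\sum_{x\in\dom\sigma}|\eta(x)|.
\]

\begin{definition}[Interpretation]
\label{def:sem}
Given a derivation of $\Delta\Vdash P::z:C$ and an environment $\eta$ for $\Delta$, define $\sem{P}\eta\in\sem{C}$ by recursion on the derivation. Here $t=1+|\eta|$, and the environment passed to a subprocess is always restricted to the context of that subprocess.
\[
\begin{array}{@{}l@{\quad}r@{\;=\;}l@{\quad}l@{}}
\one\rn{r} & \sem{\cls{z}}\eta & (t,\ \bullet)\\
\otimes\rn{r} & \sem{\out{z}{y}{P}{Q}}\eta & (t,\ \langle\sem{P}\eta,\sem{Q}\eta\rangle)\\
{\Rightarrow}\rn{r} & \sem{z(y).P}\eta & (t,\ a\mapsto\sem{P}\eta[y\mapsto a])\\
\vee\rn{r} & \sem{\sel{z}{\ell}.P}\eta & (t,\ \ell(\sem{P}\eta))\\[4pt]
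\one\rn{l} & \sem{x().P}\eta & t+\sem{P}\eta\\
\otimes\rn{l} & \sem{x(y).P}\eta & t+\sem{P}\eta[y\mapsto a,x\mapsto b] & \text{if }\eta(x)=(n,\langle a,b\rangle)\\
{\Rightarrow}\rn{l} & \sem{\out{x}{y}{P}{Q}}\eta & t+\sem{Q}\eta[x\mapsto f(\sem{P}\eta)] & \text{if }\eta(x)=(n,f)\\
\vee\rn{l} & \sem{\bra{x}{P_\inl}{P_\inr}}\eta & t+\sem{P_\ell}\eta[x\mapsto a] & \text{if }\eta(x)=(n,\ell(a))\\[4pt]
\rn{Fwd} & \sem{\fwd{z}{x}}\eta & t+\eta(x)\\
\rn{Cut} & \sem{\cut{x}{P}{Q}}\eta & \sem{Q}\eta[x\mapsto\sem{P}\eta]\\
\rn{Struct} & \sem{\spw{\sigma}.P}\eta & (1+|\eta|_\sigma)+\sem{P}(\sigma\cdot\eta)
\end{array}
\]
\end{definition}

The notation leaves the derivation implicit. An injective renaming, applied to both the derivation and the environment, does not change the value.

\begin{example}
In Example~\ref{ex:grow}, give $u$ weight $0$. Then $P$ weighs $4$, and $Q$ weighs $9+5+1=15$ when $x_1$ and $x_2$ weigh $4$. The spawn in $S$ pays $1+4$, while the one at the root of $S'$ pays $1+0$. So the weight falls from $20$ to $16$.
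\end{example}

The theorem follows from two lemmas. The first says that a process outweighs the sessions it uses, and passes on any increase in their weight.

\begin{lemma}[Monotonicity]
\label{lem:mono}
The map $\sem{P}$ is well defined and monotone, and the \emph{surplus} $s_P(\eta)=|\sem{P}\eta|-|\eta|$ is a positive, monotone function of $\eta$. Consequently, for $x$ in the context of $P$ and $k\in\mathbb{N}$,
\begin{equation}
\label{eq:pass}
a\ge k+b\quad\text{implies}\quad\sem{P}\eta[x\mapsto a]\ \ge\ k+\sem{P}\eta[x\mapsto b].
\end{equation}
\end{lemma}

\begin{proof}
By induction on the derivation. Each clause composes monotone operations with the interpretations of the premises. In ${\Rightarrow}\rn{r}$, the function built is monotone by the induction hypothesis. In ${\Rightarrow}\rn{l}$, application is monotone in both arguments because $f$ is monotone. In $\vee\rn{l}$, comparable environments select the same branch.

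The surplus is $1$ for the right rules. For the left rules and \rn{Fwd}, the value is $t+F(\eta)$ with $F$ monotone, so the surplus is $1+|F(\eta)|$. For \rn{Cut} and \rn{Struct} it is, respectively,
\[
s_P(\eta)+s_Q(\eta[x\mapsto\sem{P}\eta])
\qquad\text{and}\qquad
1+s_P(\sigma\cdot\eta)+\sum_{x\in\dom\sigma}\#\sigma(x)\cdot|\eta(x)|,
\]
where $\#$ denotes cardinality, and the first formula uses that the two premises split the context. All these functions are positive and monotone.

For~\eqref{eq:pass}, replacing $b$ by $a$ raises $|\eta|$ by at least $k$ and does not lower the surplus. So it raises the weight of the result by at least $k$. The second components are ordered by monotonicity.
\end{proof}

\begin{lemma}[Preservation and decrease]
\label{lem:step}
Fix a derivation of $\Delta\Vdash S::z:C$. If $S\equiv S'$ or $S\red S'$, then there is a derivation of $\Delta\Vdash S'::z:C$ such that, for every $\eta$:
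\begin{enumerate}
\item $\sem{S}\eta=\sem{S'}\eta$, if $S\equiv S'$;
\item $\sem{S}\eta\ge\sem{S'}\eta$, if the step is an extrusion;
\item $\sem{S}\eta\ge1+\sem{S'}\eta$, for any other step.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the derivation of $S\equiv S'$, and then on that of $S\red S'$. For each axiom, we invert the typing of $S$ and type $S'$ by reassembling the same premises, renamed where the axiom renames. Metavariables refer to the axioms of Section~\ref{sec:calculus}.

\smallskip\noindent\textbf{Congruence.}
On both sides of \rn{assoc-l}, the side conditions place $x$ and $y$ in the context of $R$. On both sides of \rn{assoc-r}, they place $x$ in the context of $Q$ and $y$ in that of $R$. So in each axiom both sides are typed by two cuts on the same three premises. The common values are, respectively,
\[
\sem{R}\eta[x\mapsto\sem{P}\eta,\ y\mapsto\sem{Q}\eta]
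\qquad\text{and}\qquad
\sem{R}\eta[y\mapsto\sem{Q}\eta[x\mapsto\sem{P}\eta]].
\]
In \rn{swap}, the bindings act on disjoint sets of entries. Either order gives $P$ the same context and environment, and pays the tolls $1+|\eta|_{\sigma_1}$ and $1+|\eta|_{\sigma_2}$. Closure under all process constructors holds because typing and interpretation are compositional.

\smallskip\noindent\textbf{Communication.}
In a cut on $x$, the left process provides $x$ and the right process uses it. This excludes \rn{unit-r}, since $\cls{x}$ uses no channel. In the other four axioms, the two prefixes are typed by the right and left rules of one connective. Their premises type the reduct using zero, one, or two cuts. Unfolding Definition~\ref{def:sem} gives $\sem{S}\eta=t'+v$ and $\sem{S'}\eta=v$, where $t'\ge1$ is the toll of the left rule and $v$ is as follows:
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
\rn{unit-l} & \one & \sem{Q}\eta\\
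\rn{comm-l} & \otimes & \sem{Q}\eta[y\mapsto\sem{P_1}\eta,\ x\mapsto\sem{P_2}\eta]\\
\rn{comm-r} & \Rightarrow & \sem{P_2}\eta[x\mapsto\sem{Q}\eta[y\mapsto\sem{P_1}\eta]]\\
\rn{case} & \vee & \sem{Q_\ell}\eta[x\mapsto\sem{P}\eta]
\end{array}
\]

\smallskip\noindent\textbf{Forwarders.}
The reduct is typed by renaming the derivation for $P$. For \rn{fwd-r} we have $\sem{S'}\eta=\sem{P}\eta$ and $\sem{S}\eta=(1+|\sem{P}\eta|)+\sem{P}\eta$. For \rn{fwd-l}, \eqref{eq:pass} gives
\[
\sem{S}\eta=\sem{P}\eta[x\mapsto(1+|\eta(y)|)+\eta(y)]\ \ge\ 1+\sem{P}\eta[x\mapsto\eta(y)]=1+\sem{S'}\eta.
\]

\smallskip\noindent\textbf{Case \rn{spawn}.}
Split $\Delta=\Gamma,\Theta$ and $\eta=\gamma,\theta$, where $\Gamma\Vdash P::x:A$. Put $\tau=\sigma\setminus\{x\}$. The context of $Q$ is $\tau\cdot\Theta,\ x_1:A,\dots,x_n:A$. Since $\fn(P)\setminus\{x\}=\dom\Gamma$, we have
\[
\sigma'\cdot\Delta=\Gamma^{(1)},\dots,\Gamma^{(n)},\ \tau\cdot\Theta.
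\]
So $n$ cuts with renamed copies of the derivation for $P$, followed by \rn{Struct}, type $S'$. In $\sigma'\cdot\eta$ each $P^{(i)}$ receives a renamed copy of $\gamma$, and therefore has value $p=\sem{P}\gamma$. Writing $q=\sem{Q}(\tau\cdot\theta)[x_1\mapsto p,\dots,x_n\mapsto p]$, we get
\[
\sem{S}\eta=(1+|\theta|_\tau+|p|)+q,
\qquad
\sem{S'}\eta=(1+|\theta|_\tau+|\gamma|)+q.
\]
By Lemma~\ref{lem:mono}, $|p|>|\gamma|$. This argument includes the case $n=0$.

\smallskip\noindent\textbf{Case \rn{merge}.}
By~\eqref{eq:merge}, $P$ has the same context and environment on both sides. Each name in $\dom(\sigma_1\ltimes\sigma_2)$ either lies in $\dom\sigma_1$, or lies in $\dom\sigma_2$ and is untouched by $\sigma_1$. Hence
\[
1+|\eta|_{\sigma_1\ltimes\sigma_2}\ <\ (1+|\eta|_{\sigma_1})+(1+|\sigma_1\cdot\eta|_{\sigma_2}).
\]

\smallskip\noindent\textbf{Extrusions.}
Here $\sigma$ acts on the context of only one of $P,Q$, and it does not mention $x$. So \rn{Struct} and \rn{Cut} can be exchanged. Put $k=1+|\eta|_\sigma$, $\eta'=\sigma\cdot\eta$, and $p=\sem{P}\eta'$. For both axioms,
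\[
\sem{S'}\eta=k+\sem{Q}\eta'[x\mapsto p].
\]
For \rn{spawn-r}, this is also $\sem{S}\eta$. For \rn{spawn-l}, $\sem{S}\eta=\sem{Q}\eta'[x\mapsto k+p]$, which is at least $\sem{S'}\eta$ by~\eqref{eq:pass}.

\smallskip\noindent\textbf{Closure rules.}
For $\spw{\sigma}.[\cdot]$ and $\cut{x}{P}{[\cdot]}$, apply the induction hypothesis to the environment passed to the hole. For $\cut{x}{[\cdot]}{Q}$, combine the induction hypothesis with~\eqref{eq:pass} for $Q$, taking $k=0$ or $k=1$. Closure under $\equiv$ follows from part~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sn}]
Fix a simple typing derivation for $P$ and any environment $\eta$. Carry the derivation along a reduction sequence using Lemma~\ref{lem:step}. The natural number $|\sem{P}\eta|$ never increases, and it decreases at each step that is not an extrusion. An infinite sequence would therefore end in extrusions only.

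Let $e(P)$ be the number of pairs consisting of a spawn in $P$ and a cut in $P$ that lies outside the continuation of that spawn. The axioms of $\equiv$ preserve the number of cuts, the number of spawns, and the number of cuts under each spawn. So they preserve $e$. An extrusion creates no cut or spawn. It brings at least one more cut under one spawn, and leaves the cuts under all other spawns unchanged. So it lowers $e$, and there is no infinite sequence of extrusions.
\end{proof}

\subsection{Deadlock-Freedom}

Simple typing also suffices for the deadlock-freedom property of~\cite[Theorem~3.3]{FDHP}. The proof is in Appendix~\ref{app:df}.

\begin{theorem}
\label{thm:df}
Let $\Sigma\vdash P::z:A$, where $\Sigma$ contains no names and $A\in\{\one_m,\one_a\}$. If $P\red^*Q$ and $Q$ is irreducible, then $Q\equiv\cls{z}$ or $Q\equiv\spw{\emptyset}.\cls{z}$.
\end{theorem}

Together with Theorem~\ref{thm:sn}, this shows that every maximal run of such a process ends ready to close its session, however the steps are scheduled.

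\section{Related Work}
\label{sec:related}

\paragraph{The \piBI calculus.}
The calculus and the statements of weak normalization and deadlock-freedom come from~\cite{FDHP}. They are also presented in van den Heuvel's thesis~\cite[Chapter~5]{vdH}. We know of no other approach to normalization for \piBI, and of no earlier proof of strong normalization. Frumin~\cite{Frumin} proves cut elimination for BI semantically. That result yields a cut-free proof of a sequent, but it does not concern the reductions of a given process.

The denotational semantics of~\cite{FDHP} already reads cut as composition and spawn as an action on the context. It is invariant under reduction. Ours keeps that reading, forgets separation, and adds tolls.

\paragraph{Termination by monotone functionals.}
Proving strong normalization with monotone functionals over the natural numbers is Gandy's idea~\cite{Gandy}. Pairing a functional with a numerical estimate goes back to de Vrijer~\cite{deVrijer}. Van de Pol and Schwichtenberg~\cite{PS} use strict functionals to treat permutative conversions, and~\eqref{eq:pass} plays the role of their strictness condition. Collapsing the two families of BI connectives is likewise a familiar device from the study of bunched $\lambda$-calculi~\cite{OHearn,Pym}. What is specific to our proof is the choice of tolls. It respects all three congruence axioms and makes copying and discarding a single decreasing case.

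\paragraph{Termination of typed processes.}
Yoshida, Berger, and Honda~\cite{YBH} and P\'erez, Caires, Pfenning, and Toninho~\cite{PCPT} prove normalization of typed $\pi$-calculi with reducibility-style arguments. Toninho and Yoshida~\cite{TY} obtain it through an encoding into a $\lambda$-calculus. Dal Lago and Di Giamberardino~\cite{DD} use numerical weights to obtain polynomial bounds for a restricted session discipline. Explicit weakening and contraction have also been studied in $\lambda$-calculi~\cite{KL,GILL}. None of these works treats spawn, and we use none of their theorems.

\section{Concluding Remarks and Future Perspectives}
\label{sec:conclusion}

We have shown that \piBI is strongly normalizing by comparing the weights of the two sides of each rule. The argument sees only simple types. It therefore applies to any other discipline for the same processes whose rules erase to simple typing, including variants of BI with further structural rules.

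Two questions lie outside its scope. First, our interpretation uses the fact that reduction stops at communication prefixes, so full cut elimination would need different tolls. Second, we prove preservation only for simple types. Preservation of bunched types, as stated in~\cite[Theorem~3.1]{FDHP}, fails for \rn{swap} (Appendix~\ref{app:swap}). It would be useful to find the least change to the calculus that restores it.

\appendix

\section{Meta-theoretical Complements}

\subsection{Proof of Deadlock-Freedom}
\label{app:df}

\begin{proof}[Proof of Theorem~\ref{thm:df}]
Call a simply typed process \emph{closed} if its context is empty. Call it a \emph{thread} if it is neither a cut nor a spawn, and a \emph{tree} if it is built from threads by cuts. Lemma~\ref{lem:step} shows that $Q$ is closed and provides $\one$. A spawn directly beneath a cut or another spawn always forms a redex. So $Q$ is $T$ or $\spw{\emptyset}.T$ for a closed, irreducible tree $T$.

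We claim that every closed, irreducible tree, of any type, is congruent to
\[
\cut{x_1}{P_1}{\cdots\cut{x_k}{P_k}{R}\cdots},
\]
where the $P_i$ are closed and $R$ is typed by a right rule. For type $\one$, this forces $R=\cls{z}$ and $k=0$, which proves the theorem.

We prove the claim by induction on the number of threads. Every tree has the displayed shape for some thread $R$. Choose a congruent tree with $k$ least. Suppose that some $P_j$ is not closed, and take the first such. It uses some $x_i$ with $i<j$. Then \rn{assoc-l} moves the cut on $x_i$ next to the cut on $x_j$, and \rn{assoc-r} absorbs it into $P_j$, contradicting the choice of $k$. Hence all $P_i$ are closed, $R$ uses exactly $x_1,\dots,x_k$, and \rn{assoc-l} permutes the cuts freely.

If $R$ is a forwarder, then $k=1$ and \rn{fwd-r} applies. If $R$ is typed by a left rule, we may assume that it acts on $x_k$. By the induction hypothesis, $P_k$ is congruent to a sequence of cuts ending in a thread $R'$ typed by the right rule for the type of $x_k$. Moving these cuts outwards with \rn{assoc-r} exposes $\cut{x_k}{R'}{R}$, which is a communication redex. Both cases contradict irreducibility, so $R$ is typed by a right rule.
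\end{proof}

\subsection{Bunched Types and the Exchange of Spawns}
\label{app:swap}

The following example explains why Lemma~\ref{lem:step} is stated for simple types. Give every name in a bunch the type $\one_m$, which we omit, and let $C=(\one_m*\one_m)\wedge(\one_m*\one_m)$. Put
\begin{gather*}
Q=\out{z}{v}{\out{v}{a}{\fwd{a}{y_1}}{\fwd{v}{w_1}}}{\out{z}{b}{\fwd{b}{y_2}}{\fwd{z}{w_2}}},\\
\Delta=(x;y),w,\qquad
\sigma_1=[x\mapsto\emptyset],\qquad
\sigma_2=[y\mapsto\{y_1,y_2\},\ w\mapsto\{w_1,w_2\}].
\end{gather*}
Then $(y_1,w_1);(y_2,w_2)\vdash Q::z:C$, and so $\Delta\vdash\spw{\sigma_1}.\spw{\sigma_2}.Q::z:C$. The two bindings are independent, but $\Delta\vdash\spw{\sigma_2}.\spw{\sigma_1}.Q::z:C$ is not derivable.

To see this, call the label of the lowest common ancestor of two names in a bunch their \emph{join}. Bunch equivalence preserves joins. In $\Delta$, the join of $y$ with $x$ is a semicolon, and the joins of $w$ with $x$ and with $y$ are commas. A typing of $\sigma_2$ is a sequence of weakenings and contractions of sub-bunches that avoid $x$, because $x\notin\dom\sigma_2$. All names in such a sub-bunch have the same join with $x$, so it cannot contain both a copy of $y$ and a copy of $w$. By induction along the sequence, all copies of $y$ and $w$ keep the three joins just listed.

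Thus $y_1$ and $w_2$ are joined by a comma after $\sigma_2$. They still are after $\sigma_1$, which touches neither. But typing $Q$ at $C$ requires the right rule for $\wedge$, which joins them by a semicolon.

\end{document}
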